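\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{Def}{Definition}[section]
\newtheorem{Lemma}[Def]{Lemma}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Cor}[Def]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pf}{\noindent\emph{Proof:} }
\newcommand{\epf}{\hfill$\Box$\medskip}

\title{The $SU(3)$ Nimrep Graphs at Large Level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the nimreps of the $SU(3)$ Verlinde algebra at all but finitely many levels. For odd Coxeter number $n$ there are exactly four, the graphs $\mathcal{A}$, $\mathcal{D}$, $\mathcal{A}^{\ast}$ and $\mathcal{D}^{\ast}$. For even $n$ there is one more for each divisor of $3n/2$, and a further two when $4$ divides $n$. None of the additional graphs has the spectrum of a modular invariant, so at these levels each modular invariant has exactly one graph. The proof rests on a theorem valid for every simply connected compact simple Lie group: at large level, every nimrep is a quotient of the weight lattice by a crystallographic group, resolved at the points with non-trivial stabiliser.
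\end{abstract}

\section{Introduction}

The $ADE$ pattern in $SU(2)$ conformal field theory appears in the modular invariants, in the braided subfactors or module categories which realise them, and in the non-negative integer matrix representations, or nimreps, of the Verlinde algebra. Nimreps are the most elementary of these objects. They are the solutions of Cardy's equation for boundary conditions \cite{BPPZ}, and their graphs are the configuration spaces of the associated lattice models. For $SU(2)$ they are the $ADE$ Dynkin diagrams and the tadpoles, because these are the only connected graphs of norm less than $2$ \cite{Smith, DFZ}.

Di Francesco and Zuber \cite{DFZ} asked for the corresponding graphs for $SU(3)$, and found candidates whose spectra match modular invariants. Gannon classified the modular invariants \cite{Ga1}. Ocneanu announced the classification of the graphs which carry a system of cells \cite{Oc}, and Evans and Pugh computed the cells on all of these but one and constructed the subfactors \cite{EP1, EP2}. Cells are equivalent to module categories \cite{CEM}, and the module categories are now classified for $SU(N)$ with $N \leq 7$, and for every $N$ at large level \cite{Ga3, EMG}.

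These classifications use modular invariance or the categorical structure, and a nimrep need have neither. They therefore leave open the original question of which graphs there are. Nor do they say whether a modular invariant has graphs other than the known ones, as happens at Coxeter number $12$. Nimreps unrelated to any modular invariant are known to exist \cite{Ga2}, and a version of the classification problem has arisen again for trihedral Soergel bimodules \cite{MMMT}. As far as we know, complete lists for $SU(3)$ have been obtained only at the first few levels \cite{Ga2, MMMT}.

We solve the problem for $SU(3)$ at all but finitely many levels (Theorem \ref{Thm:main}). For odd Coxeter number $n$ the four known series are the only solutions. For even $n$ there is in addition a graph $\m{}\mathcal{B}^{(n)}_m$ for each divisor $m$ of $3n/2$, so the number of nimreps at a given level is unbounded. The largest of these is a M\"obius band with about three quarters as many vertices as $\mathcal{A}^{(n)}$. When $4$ divides $n$ there are two more graphs, $\mathcal{C}^{(n)}$ and its triple cover. We have not met the general $\mathcal{B}$ series before, but we claim no priority for the graphs with $m=1,3$, for the $\mathcal{C}$ graphs or for examples at small level, all of which come from Dynkin diagrams in simple ways.

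The main step works for every simply connected compact simple Lie group, and uses no positivity. Suppose that the representation ring acts by integer matrices, with spectrum in the space of conjugacy classes of the group. We show that if one eigenvalue is far, in an arithmetic sense, from the singular classes, then the matrices come from a quotient of the weight lattice (Theorem \ref{Thm:develop}). This applies to all nimreps at large level (Theorem \ref{Thm:allG}).

Several ingredients have earlier sources. The lattice in the proof is Ocneanu's lattice of higher roots \cite{Oc, Co}. For $SU(2)$ it is a root lattice, and there our theorem reflects the fact that large root systems are classical, which was applied to graphs and to integer matrices in \cite{CGSS, MS}. In higher rank no classification of such lattices is available, and we replace it by an argument with weak limits. The use of weak limits of integer-valued Fourier coefficients goes back to the theory of idempotent measures \cite{He, Coh}. Our argument proceeds by compactness and gives no numerical value for the threshold, so the nimreps at the remaining finite set of levels are not determined here.

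Section \ref{Sect:graphs} lists the graphs and states the classification. Section \ref{Sect:develop} proves the general theorem, and Section \ref{Sect:groups} applies it to nimreps. The $SU(3)$ graphs are determined in Sections \ref{Sect:AD}--\ref{Sect:B}, and compared with the modular invariants in Section \ref{Sect:MI}.

\section{Nimrep Graphs}\label{Sect:graphs}

Let $G$ be a simply connected compact simple Lie group with maximal torus $T$, Weyl group $W$, weight lattice $P$ and root lattice $Q$. We write $t(a)$ for the value of $a \in P$ at $t \in T$, and call $t$ regular if $wt \neq t$ for all $w \neq 1$. The representation ring is $R = \Z[P]^W$. Its elements are written $f = \sum_{\gamma} f_{\gamma} e^{\gamma}$, with conjugates $\overline{f} = \sum_{\gamma} f_{\gamma} e^{-\gamma}$, and the irreducible characters are $\chi_{\lambda}$. We identify a finite set $X$ with the standard orthonormal basis of $\Z^X \subset \mathbb{C}^X$, and call its elements vertices.

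\begin{Def}
An \textbf{integral representation} on $X$ is a unital ring homomorphism $\pi: R \rightarrow \mathrm{Mat}_X(\Z)$ of the form $\pi(f) = \sum_t f(t) E_t$. Here $t$ runs over finitely many $W$-inequivalent points of $T$, and the $E_t$ are non-zero orthogonal projections on $\mathbb{C}^X$ with sum $1$. These points and their $W$-conjugates are the \textbf{exponents}, and the rank of $E_t$ is the \textbf{multiplicity} of $t$.
\end{Def}

Note that $\pi(\overline{f})$ is the transpose of $\pi(f)$. Fix a level $k$, put $n = k + h^{\vee}$, and let $P_+^k$ be the set of level $k$ weights. The characters of the Verlinde algebra are the points $t_{\mu}$, $\mu \in P_+^k$, given by $t_{\mu}(a) = \exp(2 \pi i (a, \mu+\rho)/n)$. A \textbf{nimrep} at level $k$ is an integral representation whose exponents are conjugate to points $t_{\mu}$, and for which $N_{\lambda} = \pi(\chi_{\lambda})$ has non-negative entries for every $\lambda \in P_+^k$. It is connected if $\sum_{\lambda} N_{\lambda}$ has no zero entry, and every nimrep is a direct sum of connected ones. By Perron-Frobenius theory, a connected nimrep has the exponent $t_0$ with multiplicity one, and the corresponding eigenvector $d$ can be taken to have positive entries.

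Now let $G = SU(3)$, so that $n = k+3$, and put $q = e^{i \pi/n}$. The lattice $P$ is spanned by $\epsilon_1, \epsilon_2, \epsilon_3$, whose sum is zero. We write $t = (t_1,t_2,t_3)$ with $t_i = t(\epsilon_i)$, so that $t_0 = (q^2,1,q^{-2})$. Call $t$ \textbf{admissible} if the $t_i$ are distinct and their ratios are $n$-th roots of unity. The admissible points are exactly the conjugates of the $t_{\mu}$. A nimrep is determined by the graph with adjacency matrix $A = N_{(1,0)}$, where $Ax$ is the sum of the endpoints of the edges leaving $x$.

The \textbf{triple cover} of a graph has vertices $(x,c)$, $c \in \Z_3$, and an edge $(x,c) \rightarrow (x',c+1)$ for each edge $x \rightarrow x'$. By a path we mean a path with edges in both directions. The following four nimreps are well known \cite{DFZ, BPPZ}, and are drawn in \cite{EP1}.
\begin{itemize}
\item $\mathcal{A}^{(n)}$ has vertex set $P_+^k$ and edges $\lambda \rightarrow \lambda + \epsilon_i$.
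\item $\mathcal{D}^{(n)}$ is the orbifold of $\mathcal{A}^{(n)}$ by the rotation of order $3$. If $3 | n$, the fixed vertex is split into three.
\item $\mathcal{A}^{(n)\ast}$ is a path on $\lfloor (n-1)/2 \rfloor$ vertices with a loop at each vertex, except that for odd $n$ one end vertex has no loop.
\item $\mathcal{D}^{(n)\ast}$ is the triple cover of $\mathcal{A}^{(n)\ast}$.
\end{itemize}

We put $\nu = n/2$ throughout. For even $n \geq 8$ we use two Dynkin diagrams with Coxeter number $\nu$. The first is $A_{\nu-1}$, with nodes at positions $u = 1, \ldots, \nu-1$. The second, for even $\nu$, is $D_{\nu/2+1}$, with one node at each position $u = 1, \ldots, \nu/2-1$ and two fork nodes at $u = \nu/2$. Let $\varphi$ be the symmetry which exchanges the fork nodes. For either diagram $\Delta$, let $\widetilde{\Delta}$ be the graph whose vertices are the pairs $(y,h)$, where $y$ is a node and $h$ is an integer with the same parity as the position of $y$. Its edges are
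$$(y,h) \rightarrow (y',h+1) \quad \textrm{for $y'$ adjacent to $y$}, \qquad \quad (y,h) \rightarrow (y,h-2).$$
This is the repetition quiver of $\Delta$, with its translation added as edges. The remaining graphs are as follows.
\begin{itemize}
\item For $m | 3\nu$ with $3\nu/m$ odd, $\mathcal{B}^{(n)}_m$ is the quotient of $\widetilde{A}_{\nu-1}$ by the automorphism $(u,h) \mapsto (\nu-u, h+m)$.
\item For $m | 3\nu$ with $3\nu/m$ even, $\mathcal{B}^{(n)}_m$ is the quotient of $\widetilde{D}_{\nu/2+1}$ by the automorphism $(y,h) \mapsto (\varphi^{m+1}y, h+2m)$.
\item For $4 | n$, $\mathcal{C}^{(n)}$ is a path on $n/4$ vertices, with no loop at the first vertex, two loops at the last, and one at each of the others. Its triple cover is $\widehat{\mathcal{C}}^{(n)}$.
\end{itemize}

\begin{Thm}\label{Thm:main}
There is an $n_0$ such that for $n \geq n_0$ the connected $SU(3)$ nimreps at level $n-3$ are exactly:
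\begin{itemize}
\item[(i)] $\mathcal{A}^{(n)}$, $\mathcal{D}^{(n)}$, $\mathcal{A}^{(n)\ast}$ and $\mathcal{D}^{(n)\ast}$;
\item[(ii)] if $n$ is even, $\mathcal{B}^{(n)}_m$ for each positive divisor $m$ of $3n/2$;
\item[(iii)] if $4$ divides $n$, $\mathcal{C}^{(n)}$ and $\widehat{\mathcal{C}}^{(n)}$.
\end{itemize}
No two of these graphs are isomorphic.
\end{Thm}

The next lemma will be used to check that the graphs in (ii) and (iii) are nimreps.

\begin{Lemma}\label{Lemma:rotate}
Let $A$ be a normal integer matrix, each of whose eigenvalues is $t_1+t_2+t_3$ for some admissible $t$. Then $\pi(\chi_{(1,0)}) = A$, $\pi(\chi_{(0,1)}) = A^T$ defines an integral representation, and $N_{(n-3,0)}$ has eigenvalue $t_2^n$ at $t$. Suppose that $N_{(n-3,0)}$ is a permutation matrix, and that $N_{\lambda} \geq 0$ whenever
\begin{equation}\label{eqn:range}
\lambda_2 \leq \lambda_1 \leq n-3-\lambda_1-\lambda_2.
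\end{equation}
Then $\pi$ is a nimrep, and so is its triple cover.
\end{Lemma}
\pf
The ring $R$ is the polynomial ring on $\chi_{(1,0)}$ and $\chi_{(0,1)}$, so $\pi$ is well defined. As $t_1^n = t_2^n = t_3^n$ and $t_1t_2t_3 = 1$,
$$\chi_{(n-3,0)}(t) = \sum_i \frac{t_i^{n-1}}{\prod_{j \neq i}(t_i-t_j)} = t_2^n.$$
Fusion with $(n-3,0)$ permutes the labels $n-3-\lambda_1-\lambda_2$, $\lambda_1$, $\lambda_2$ cyclically, and transposition exchanges the last two. So every weight can be moved into the range (\ref{eqn:range}). For the triple cover, $N_{\lambda}$ is replaced by $N_{\lambda} \otimes Z^{\lambda_1+2\lambda_2}$, where $Z$ is the cyclic permutation matrix of order $3$.
\epf

Define polynomials by $U_0 = 1$, $U_1(x) = x$ and $U_{i+1}(x) = xU_i(x) - U_{i-1}(x)$. We will use the fact that a Dynkin diagram $\Delta$ with Coxeter number $\ell$ is an $SU(2)$ nimrep, that is, $U_i(\Delta) \geq 0$ for $0 \leq i \leq \ell-2$ \cite{DFZ}.

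\section{Developing Maps}\label{Sect:develop}

In this section $G$ is arbitrary. The group $P \rtimes W$ acts on $P$ by the affine maps $a \mapsto wa+c$, and we call $w$ the linear part of such a map.

\begin{Def}\label{Def:develop}
A \textbf{developing map} for an integral representation $\pi$ on $X$ is a map $\Phi: P \rightarrow \Z^X$, together with a subgroup $\Gamma \subset P \rtimes W$ and a homomorphism $\kappa: \Gamma \rightarrow \{ \pm 1 \}$, such that for all $a,b \in P$ and $f \in R$,
\begin{eqnarray}
\pi(f) \Phi(a) & = & \sum_{\gamma} f_{\gamma} \Phi(a+\gamma), \label{eqn:dev1} \\
\langle \Phi(a), \Phi(b) \rangle & = & \sum_{g \in \Gamma: \; ga=b} \kappa(g). \label{eqn:dev2}
\end{eqnarray}
\end{Def}

By (\ref{eqn:dev2}), $\Phi(ga) = \kappa(g) \Phi(a)$ for $g \in \Gamma$, and points in different orbits have orthogonal images. Let $\Gamma_a$ be the stabiliser of $a$. Then $\| \Phi(a) \|^2 = |\Gamma_a|$ if $\kappa$ is trivial on $\Gamma_a$, and $\Phi(a) = 0$ otherwise. We call $a$ \textbf{free} if $\Gamma_a$ is trivial. In that case $\Phi(a)$ is a vertex up to sign, and (\ref{eqn:dev1}) gives all the matrix entries at that vertex.

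\begin{Thm}\label{Thm:develop}
For each $G$ there is an integer $J \geq 1$ with the following property. If an integral representation has an exponent $t$ such that $t^J$ is regular, then it has a developing map for which $\Phi(0)$ is a vertex. Moreover, $\Gamma$ can be taken to contain, with $\kappa = 1$, the translation by every $\beta \in P$ on which all the exponents are trivial.
\end{Thm}

We will need the Jacobs--de Leeuw--Glicksberg decomposition \cite{dLG}, \cite[Section 2.4]{Kr}, in the following form. Let $H$ be an abelian group of orthogonal operators on a real Hilbert space, and let $\Pi_H$ be the projection onto the vectors with relatively compact orbit. Then $\Pi_H$ lies in the weak operator closure of $H$. If $\Pi_H \xi = 0$, then $h \mapsto \langle h\xi, \xi' \rangle^2$ has mean zero, for every vector $\xi'$ and every invariant mean on $H$.

\medskip
\pf
\emph{Step 1: the lattice of higher roots.}
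Given an integral representation, put $M_{\beta} = \pi(\sum_{w \in W} e^{w\beta})$. This is an integer matrix of norm at most $|W|$, so each column has at most $|W|^2$ non-zero entries. On real linear combinations of symbols $v(\beta,x)$, $\beta \in P$, $x \in X$, define a symmetric bilinear form by
$$\langle v(\beta,x), v(\gamma,y) \rangle = M_{\beta-\gamma}(y,x).$$
It is positive semidefinite, because
\begin{equation}\label{eqn:norm}
\Big\| \sum_{\beta,x} c_{\beta,x} v(\beta,x) \Big\|^2 = \sum_t \sum_{w \in W} \Big\| E_t \sum_{\beta,x} c_{\beta,x} \, t(w\beta) \, x \Big\|^2.
\end{equation}
Dividing by the kernel we obtain a real Hilbert space. It carries orthogonal operators $\tau_{\gamma} v(\beta,x) = v(\beta+\gamma,x)$ and $w v(\beta,x) = v(w\beta,x)$, with $w\tau_{\gamma} = \tau_{w\gamma} w$. The vectors $v_x = v(0,x)$ are $W$-invariant, and $\langle v_x, v_y \rangle = |W| \delta_{x,y}$. For $f \in R$,
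\begin{equation}\label{eqn:action}
\sum_{\gamma} f_{\gamma} \tau_{\gamma} v_x = \sum_y \pi(f)(y,x) \, v_y,
\end{equation}
since both sides have inner product $(M_{-\beta} \pi(f))(z,x)$ with $v(\beta,z)$. In particular,
\begin{equation}\label{eqn:average}
\sum_{w \in W} w \tau_{\beta} v_x = \sum_y M_{\beta}(y,x) \, v_y.
\end{equation}

\emph{Step 2: passage to a limit.}
Suppose that no $J$ has the stated property. For each $r \geq 1$ choose an integral representation $\pi_r$ on $X_r$ for which the conclusion fails, and which has an exponent $s_r$ such that $s_r^{r!}$ is regular. Fix a free ultrafilter on $\mathbb{N}$, to which ``almost all $r$'' will refer. Let $\mathbf{X}$ be the ultraproduct of the sets $X_r$, and $\mathbf{P}$ the ultrapower of the group $P$. Their elements are sequences, identified when they agree for almost all $r$.

A bounded sequence of integers is constant for almost all $r$. So the integers $M_{\beta}(y,x)$ and $\pi(f)(y,x)$ are defined for $\beta \in \mathbf{P}$, $x,y \in \mathbf{X}$ and $f \in R$. Repeating Step 1 with these integers and completing, we obtain a real Hilbert space $\mathcal{H}$ with operators $\tau_{\beta}$, $\beta \in \mathbf{P}$, and $w \in W$. The inner product of two finite combinations of the $v(\beta,x)$ equals the corresponding inner product for $\pi_r$, for almost all $r$. Hence (\ref{eqn:action}) and (\ref{eqn:average}) hold in $\mathcal{H}$, with finite sums on the right. By (\ref{eqn:average}), the $v_y$ span a dense subspace of the $W$-invariant vectors. Let $\Lambda \subset \mathcal{H}$ be the integer span of the $v(\beta,x)$.

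\emph{Step 3: removing the periodic part.}
The weak operator closure of $\{ \tau_{\beta} \}$ is a commutative semigroup. Each of its elements $S$ satisfies $\langle S\xi, \xi' \rangle \in \Z$ for $\xi, \xi' \in \Lambda$, since this number is a limit of integers. For $w \neq 1$, let $\Pi_w$ be the projection $\Pi_H$ for the group $H = \{ \tau_{(1-w)\beta} : \beta \in \mathbf{P} \}$, and put
$$\Pi = \prod_{w \neq 1} (1-\Pi_w).$$
Conjugation by $W$ permutes the $\Pi_w$. So $\Pi$ is an orthogonal projection which commutes with $W$ and with all $\tau_{\beta}$. Expanding the product shows that $\langle \Pi \xi, \xi' \rangle \in \Z$ for $\xi, \xi' \in \Lambda$.

We claim that $\Pi \neq 0$. Choose $x_r \in X_r$ with $E_{s_r} x_r \neq 0$, and let $x = (x_r) \in \mathbf{X}$. The vectors $\tau_{(1-w)\beta} \Pi_w v_x$, $\beta \in \mathbf{P}$, form a relatively compact set in which all squared distances are integers. This orbit is therefore finite. So there is an integer $K \geq 1$ such that $\tau_{K(1-w)\beta}$ fixes $\Pi_w v_x$, for all $w \neq 1$ and $\beta \in \mathbf{P}$. For any choice of elements $\beta_w \in \mathbf{P}$, the operator
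$$\Theta = \prod_{w \neq 1} \left( 1 - \tau_{K(1-w)\beta_w} \right)$$
kills every $\Pi_w v_x$, and hence $\Theta v_x = \Theta \Pi v_x$. For $r \geq K$ the point $s_r^K$ is regular. We can therefore choose $\beta_w = (\beta_{w,r})$ with $s_r(K(1-w)\beta_{w,r}) \neq 1$ for these $r$. By (\ref{eqn:norm}) the integer $\| \Theta v_{x_r} \|^2$ is then positive for all $r \geq K$. Thus $\Theta v_x \neq 0$, and so $\Pi v_x \neq 0$.

\emph{Step 4: a unit vector.}
Fix an invariant mean on the abelian group $\mathbf{P}$, and an ultrafilter $\mathcal{U}$ on $\mathbf{P}$ which contains every set of mean $1$. All limits in this step are taken in $\beta$ along $\mathcal{U}$. The map $1-w$ carries our mean to an invariant mean on $(1-w)\mathbf{P}$. So $\tau_{(1-w)\beta} \Pi \rightarrow 0$ weakly for every $w \neq 1$. For $\xi \in \Pi\mathcal{H}$ and $w \neq 1$ this gives $\langle w\tau_{\beta}\xi, \tau_{\beta}\xi \rangle = \langle w\xi, \tau_{(1-w)\beta}\xi \rangle \rightarrow 0$. Therefore
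\begin{equation}\label{eqn:spread}
\Big\| \sum_{w \in W} w\tau_{\beta}\xi \Big\|^2 \longrightarrow |W| \, \|\xi\|^2 \qquad \textrm{for all } \xi \in \Pi\mathcal{H}.
\end{equation}

Take $\xi = \Pi v_x \neq 0$. For all $\beta$ in a member of $\mathcal{U}$, the $W$-invariant vector in (\ref{eqn:spread}) is non-zero. For these $\beta$ there is $y_{\beta} \in \mathbf{X}$ such that the integer $\langle \tau_{\beta} \Pi v_x, v_{y_{\beta}} \rangle$ is non-zero. Let $\eta_0 \in \Pi\mathcal{H}$ be the weak limit of the bounded family $\Pi \tau_{-\beta} v_{y_{\beta}}$.

The inner product of $\eta_0$ with any element of $\Lambda$ is a limit of integers, and so is an integer. In particular $\langle \eta_0, v_x \rangle$ is a limit of non-zero integers, so $\eta_0 \neq 0$. If $g$ is a product of operators $\tau_{\gamma}$ and $w$, then
$$\langle g\eta_0, \eta_0 \rangle = \lim \, \langle \eta_0, g^{-1} \tau_{-\beta} v_{y_{\beta}} \rangle \in \Z.$$
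So $\| \eta_0 \|^2$ is a positive integer. Since $v_{y_{\beta}}$ is $W$-invariant,
$$\Big\langle \sum_w w\tau_{\beta}\eta_0, \, v_{y_{\beta}} \Big\rangle = |W| \, \langle \eta_0, \Pi \tau_{-\beta} v_{y_{\beta}} \rangle \longrightarrow |W| \, \|\eta_0\|^2.$$
Combining this with (\ref{eqn:spread}) for $\xi = \eta_0$, we find
$$\Big\| v_{y_{\beta}} - \sum_w w\tau_{\beta}\eta_0 \Big\|^2 \longrightarrow |W| \left( 1 - \|\eta_0\|^2 \right).$$
The left side is a non-negative integer. Hence $\|\eta_0\| = 1$, and the left side vanishes for some $\beta$. Fix such a $\beta$, and put $\eta = \tau_{\beta}\eta_0$ and $y = y_{\beta}$. Then $\eta$ is a unit vector with $v_y = \sum_w w\eta$. It has integer inner products with $\Lambda$ and with all its own images under the $\tau_{\gamma}$ and $W$.

\emph{Step 5: the developing map.}
For $g \in \mathbf{P} \rtimes W$, say $g(a) = wa+c$, put $\widehat{g} = \tau_{-c} w$. The map $g \mapsto \widehat{g}$ is a homomorphism. Define the integers
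$$\kappa(g) = \langle \widehat{g}\eta, \eta \rangle, \qquad \qquad \Phi(a)(z) = \langle \tau_a \eta, v_z \rangle \quad (a \in \mathbf{P}, \; z \in \mathbf{X}).$$
Since $\eta$ is a unit vector, either $\kappa(g) = 0$ or $\widehat{g}\eta = \kappa(g)\eta$ with $\kappa(g) = \pm 1$. So
\begin{equation}\label{eqn:kappa}
\kappa(1) = 1, \quad \kappa(g) \in \{ 0, \pm 1 \}, \quad \kappa(gg') = \kappa(g)\kappa(g') \textrm{ whenever } \kappa(g') \neq 0.
\end{equation}
These conditions say that the support $\Gamma$ of $\kappa$ is a subgroup on which $\kappa$ is a homomorphism. Expanding a $W$-invariant vector in the $v_z$ gives
$$\sum_w w\tau_a\eta = \sum_z \Phi(a)(z) \, v_z.$$
Thus $\Phi(0) = y$. Applying $\sum_{\gamma} f_{\gamma}\tau_{\gamma}$, which commutes with $W$, and using (\ref{eqn:action}), we obtain (\ref{eqn:dev1}). Taking inner products we obtain $\langle \Phi(a), \Phi(b) \rangle = \sum_w \langle \tau_{wa-b} w\eta, \eta \rangle$, which is (\ref{eqn:dev2}). In particular $\Phi(a)$ has at most $|W|$ non-zero entries.

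It remains to return to $\pi_r$. Choose a finite real combination $\eta'$ of the vectors $v(\beta,z)$ with $\| \eta' - \eta \| < 1/(4|W|)$. Then $\kappa(g)$ and $\Phi(a)(z)$ are the nearest integers to $\langle \widehat{g}\eta', \eta' \rangle$ and $\langle \tau_a\eta', v_z \rangle$. Let $\eta'_r$ be the corresponding combination for $\pi_r$. Use the same rounding to define $\kappa_r$ on $P \rtimes W$, and $\Phi_r: P \rightarrow \Z^{X_r}$. For any sequences $g = (g_r)$, $a = (a_r)$ and $z = (z_r)$, we then have $\kappa_r(g_r) = \kappa(g)$ and $\Phi_r(a_r)(z_r) = \Phi(a)(z)$ for almost all $r$.

Consider in turn the bound on the number of non-zero entries, the conditions (\ref{eqn:kappa}), the identity $\Phi(0) = y$, equation (\ref{eqn:dev2}), and equation (\ref{eqn:dev1}) for a finite set of generators of $R$. Each of these holds for $\Phi_r$ and $\kappa_r$ for almost all $r$. Otherwise we could choose, for almost all $r$, a bounded number of elements which witness its failure, and these sequences would witness its failure for $\Phi$ and $\kappa$. The set of $f$ which satisfy (\ref{eqn:dev1}) for all $a$ is a subring of $R$. So for almost all $r$, $\Phi_r$ is a developing map and $\Phi_r(0)$ is a vertex. Finally, if all the exponents of $\pi_r$ are trivial on $\beta$, then $\tau_{\beta}$ is the identity by (\ref{eqn:norm}), and so $\kappa_r$ takes the value $1$ on the translation by $\beta$. This contradicts the choice of $\pi_r$.
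\epf

\section{The Group $\Gamma$ of a Nimrep}\label{Sect:groups}

Let $X$ be a connected nimrep, at a level so large that $t_0^J$ is regular. Take a developing map as in Theorem \ref{Thm:develop}. Every vertex occurs in some $N_{\lambda}\Phi(0)$, and hence, by (\ref{eqn:dev1}), in some $\Phi(a)$. The translations in $\Gamma$ form a subgroup $L$ of finite index in $P$, because the exponents have finite order. Let $W_{\Gamma} \cong \Gamma/L$ be the group of linear parts. We may compose $\Phi$ with an element of $P \rtimes W$, conjugating $\Gamma$ accordingly, and we may change the sign of $\Phi$. These operations preserve Definition \ref{Def:develop}.

Call a function $\psi$ on $P$ equivariant if $\psi(ga) = \kappa(g)\psi(a)$ for all $g \in \Gamma$. Call it a $t$-eigenfunction if $\sum_{\gamma} f_{\gamma}\psi(a+\gamma) = f(t)\psi(a)$ for all $f \in R$ and $a \in P$.

\begin{Lemma}\label{Lemma:eigen}
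The dimension of the space of equivariant $t$-eigenfunctions is at most the multiplicity of $t$. In particular it is zero if $t$ is not an exponent.
\end{Lemma}
\pf
By (\ref{eqn:dev2}), the map $\xi \mapsto (a \mapsto \sum_z \Phi(a)(z)\xi(z))$ is a bijection from the complex span of the $\Phi(a)$ onto the equivariant functions. By (\ref{eqn:dev1}), this span is invariant under $\pi$, and $t$-eigenfunctions correspond to vectors with $\pi(\overline{f})\xi = f(t)\xi$. The complex conjugates of these vectors lie in the range of $E_t$.
\epf

The Perron-Frobenius eigenvector gives a non-zero, real, equivariant $t_0$-eigenfunction
$$F(a) = \langle \Phi(a), d \rangle.$$
At a free point $a$ we have $F(a) \neq 0$, and $\Phi(a)$ is a vertex multiplied by the sign of $F(a)$.

Let $S$ be the set of $t \in T$ which restrict to $\kappa$ on $L$. It is stable under $W_{\Gamma}$ and, since $\kappa$ is real, under complex conjugation. Being periodic, $F$ is a linear combination of characters of $P$, and these lie in $S \cap Wt_0$. After composing $\Phi$ with an element of $W$, we may assume that $t_0 \in S$.

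\begin{Thm}\label{Thm:allG}
For each $G$ there is a constant $C$ such that, at every sufficiently large level $k$, each connected nimrep $X$ has a developing map in which every vertex occurs. All but at most $C|X|/k$ of the vertices are of the form $\pm\Phi(a)$ with $a$ free.
\end{Thm}
\pf
Only the estimate remains to be proved. Let $w \neq 1$ be in $W_{\Gamma}$. The character $a \mapsto t_0((1-w)a)$ is trivial on $L$, and its order is at least a positive constant times $n$. If $a$ is fixed by an element of $\Gamma$ with linear part $w$, then $(1-w)a$ lies in a coset of $L$ which depends only on $w$. The character therefore takes one of two values at $a$. So the proportion of classes in $P/L$ which are not free is $O(1/n)$. A free orbit consists of at most $|W|$ classes and gives one vertex, and any other orbit gives at most $|W|$ vertices.
\epf

From now on $G = SU(3)$, and $n > 32$ is large enough for $t_0^J$ to be regular. Let $s \in W$ be the transposition which exchanges $\epsilon_1$ and $\epsilon_3$.

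\begin{Lemma}\label{Lemma:pointgroup}
We have $nQ \subset L$, the character $\kappa$ is non-trivial, and $S \cap Wt_0 = W_{\Gamma}t_0$. The group $W_{\Gamma}$ is either $W$ or $\{ 1,s \}$.
\end{Lemma}
\pf
All admissible points are trivial on $nQ$. If $\kappa$ were trivial, the constant function would be equivariant, whereas $(1,1,1)$ is not admissible. For $t \in S \cap Wt_0$, the function $\sum_{g \in \Gamma/L} \kappa(g) \, t(ga)$ is a non-zero equivariant $t_0$-eigenfunction. Different $W_{\Gamma}$-orbits give linearly independent functions. Since $t_0$ has multiplicity one, Lemma \ref{Lemma:eigen} shows that there is only one orbit. This orbit contains $\overline{t_0} = st_0$, so $s \in W_{\Gamma}$.
\epf

\section{$\mathcal{A}$ and $\mathcal{D}$ graphs}\label{Sect:AD}

\begin{Prop}
If $W_{\Gamma} = W$, then the graph is $\mathcal{A}^{(n)}$ or $\mathcal{D}^{(n)}$.
\end{Prop}
\pf
All six conjugates of $t_0$ agree on $L$. The quotient of $t_0$ by its reflection in a simple root $\alpha$ is the character $a \mapsto q^{2(a,\alpha)}$. So $L \subset nP$, and $L$ is $nQ$ or $nP$. Since $\rho \in Q$, the point $t_0$ is trivial on $L$. Hence $\kappa$ is a non-trivial character of $\Gamma/L = W$, that is, the sign of the linear part.

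There are two plane crystallographic groups whose point group is dihedral of order $6$, namely $p3m1$ and $p31m$, and both are split. So there is a point $a_0 \in P \otimes \mathbb{R}$ whose stabiliser in $\Gamma$ maps onto $W$. This stabiliser contains the maps $a \mapsto s_{\alpha}a + (a_0,\alpha)\alpha$. Since roots are primitive in $P$, every $(a_0,\alpha)$ is an integer, and $a_0 \in P$. After a translation we have $\Gamma = L \rtimes W$.

Thus $\Gamma$ contains the level $n$ affine Weyl group, and $\Phi$ vanishes on its walls. The function $F$ is proportional to $\prod_{\alpha > 0} \sin(\pi(a,\alpha)/n)$. We may therefore assume that $F$ is positive on the open alcove, whose lattice points are $P_+^k + \rho$. If $L = nQ$, then these points are free, and $\Phi$ maps them bijectively onto $X$. Equation (\ref{eqn:dev1}) then identifies the graph with $\mathcal{A}^{(n)}$.

If $L = nP$, then the stabiliser of the alcove is its rotation group of order $3$. For $3 \nmid n$ this acts freely on the lattice points, and we obtain $\mathcal{D}^{(n)}$. For $3 | n$ the centre $c$ is the only point of the open alcove which is not free. The vector $\Phi(c)$ has squared norm $3$, so it is a signed sum of three vertices. By orthogonality, none of these is the image of a free point. The vector $A\Phi(c-\epsilon_1)$ is non-negative, and is the sum of $\Phi(c)$ and two images of free points. So all three signs are positive. Equation (\ref{eqn:dev1}) determines all the edges at the images of free points. There are no edges among the three remaining vertices, because $A\Phi(c) = 3\Phi(c+\epsilon_1)$. The graph is again $\mathcal{D}^{(n)}$.
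\epf

\section{$\mathcal{A}^{\ast}$, $\mathcal{D}^{\ast}$ and $\mathcal{C}$ graphs}\label{Sect:strip}

In this section and the next we assume that $W_{\Gamma} = \{ 1,s \}$. We use coordinates in which
$$P = \{ (u,h) \in \Z^2 : u \equiv h \bmod 2 \}, \quad \epsilon_1 = (1,1), \quad \epsilon_2 = (0,-2), \quad \epsilon_3 = (-1,1).$$
Then $s(u,h) = (-u,h)$ and $t_0(u,h) = q^{2u}$, and $nQ$ is generated by $(n,\pm 3n)$. By Lemma \ref{Lemma:pointgroup}, $F$ is a real combination of $t_0$ and $\overline{t_0}$. So it is a positive multiple of $\sin(2\pi(u-c)/n)$ for some real $c$. We call the lines $u \in c + \nu\Z$ \textbf{walls}, and write $\Sigma$ for the strip $c < u < c+\nu$, on which $F > 0$.

Since $F$ is equivariant, $\Gamma$ permutes the walls, and $\kappa(g) = 1$ exactly when $g$ preserves the sign of $F$. An element with linear part $s$ has the form
$$g_{c',b}(u,h) = (2c'-u, \, h+b), \qquad (2c',b) \in P.$$
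Its axis $u = c'$ is a wall if $\kappa = -1$, and lies midway between two walls if $\kappa = 1$. These elements generate $\Gamma$, so one of them has $\kappa = -1$. Composing it with multiples of $(n,3n)$, we see that every wall is the axis of an element of $\Gamma$. In particular $2c \in \Z$. Also $\Gamma$ is transitive on the strips between consecutive walls, and is generated by the stabiliser of $\Sigma$ together with one element for each of the two walls of $\Sigma$.

The translations in $\Gamma$ which fix $u$ are the multiples of $(0,2m)$, for some $m \geq 1$. Squaring shows that $m | b$ whenever $g_{c',b} \in \Gamma$. The stabiliser of $\Sigma$ consists of these translations and possibly one coset of elements $g_{c+\nu/2,b}$, which we call \textbf{flips}. A point of $\Sigma$ is free unless it lies on the midline and is fixed by a flip.

\begin{Lemma}\label{Lemma:walls}
Let $u = c'$ be a wall. If $c'$ is an integer, then $g_{c',0} \in \Gamma$, and $\Phi$ vanishes on the wall. If $c'$ is not an integer, then $g_{c',3} \in \Gamma$, and $m$ is $1$ or $3$.
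\end{Lemma}
\pf
In the first case a lattice point on the wall has $F = 0$, so it is not free. The only non-trivial element which can fix it is $g_{c',0}$, for which $\kappa = -1$.

In the second case take a lattice point $a = (c'-\frac{1}{2},h)$, and let $a' = a+\epsilon_1$. Both points are free, and $F$ has opposite signs at them. Since $A \geq 0$,
$$0 \; \geq \; \langle A\Phi(a), \Phi(a') \rangle = 1 + \langle \Phi(a+\epsilon_2), \Phi(a') \rangle + \langle \Phi(a+\epsilon_3), \Phi(a') \rangle.$$
The last term is zero, because $|F(a+\epsilon_3)| \neq |F(a')|$. So some element of $\Gamma$ maps $(c'-\frac{1}{2},h-2)$ to $(c'+\frac{1}{2},h+1)$. Translations in $\Gamma$ change $u$ by multiples of $\nu$, so this element is $g_{c',3}$. Hence $m | 3$.
\epf

Suppose that $m | 3$ and that every point of $\Sigma$ is free. If $m = 1$, the vertices are the integers $u$ in $\Sigma$, taken modulo the flip if there is one. By (\ref{eqn:dev1}), the edges from $u$ go to $u+1$, $u$ and $u-1$. At an integer wall the edge towards the wall disappears. At a half-integer wall this edge is reflected with sign $-1$, and cancels the loop. If $m = 3$, then $\Gamma$ preserves $h \bmod 3$, and each $\epsilon_i$ increases it by $1$. So the graph is the triple cover of the graph for $m = 1$.

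\begin{Prop}
If some wall is not an integer line, then either $n$ is odd and the graph is $\mathcal{A}^{(n)\ast}$ or $\mathcal{D}^{(n)\ast}$, or $4 | n$ and the graph is $\mathcal{C}^{(n)}$ or $\widehat{\mathcal{C}}^{(n)}$.
\end{Prop}
\pf
By Lemma \ref{Lemma:walls}, $m | 3$. If $n$ is odd, then exactly one wall of $\Sigma$ is an integer line. There is no flip, since $2c+\nu \notin \Z$. The description above gives $\mathcal{A}^{(n)\ast}$ for $m=1$, and $\mathcal{D}^{(n)\ast}$ for $m=3$.

If $n$ is even, we translate so that $c = \frac{1}{2}$. The function $(-1)^u$ is an eigenfunction for $t = (-1,1,-1)$, which is not admissible. By Lemma \ref{Lemma:eigen} it cannot be equivariant. But it transforms correctly under $(0,2m)$ and under the elements whose axes are walls. So there is a flip, and this flip changes its sign. A flip sends $u$ to $\nu+1-u$, so $\nu$ is even. The midline then contains no lattice points. The vertices for $m=1$ are $u = 1, \ldots, \nu/2$. The first has no loop, and the edge from $\nu/2$ to $\nu/2+1$ becomes a second loop at the last. This is $\mathcal{C}^{(n)}$, and $m=3$ gives its triple cover.
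\epf

\begin{Prop}\label{Prop:Cexists}
For every $n \geq 8$ divisible by $4$, the graphs $\mathcal{C}^{(n)}$ and $\widehat{\mathcal{C}}^{(n)}$ are connected nimreps.
\end{Prop}
\pf
Let $\Delta$ be the Dynkin diagram $D_{\nu+1}$, which has Coxeter number $n$. The adjacency matrix of $\mathcal{C}^{(n)}$ is the restriction of $U_2(\Delta)$ to the nodes $1,3,\ldots,\nu-1$. These form the class of the bipartition which does not contain the fork nodes. So the exponents are $t = (x^2,1,x^{-2})$, where $x = q^j$ with $j$ odd and $0 < j < \nu$. They are admissible, and $N_{(n-3,0)} = 1$.

Write $[a] = (x^a-x^{-a})/(x-x^{-1})$, and let $U_i$ stand for $U_i(x+x^{-1}) = [i+1]$. Weyl's formula gives $\chi_{\lambda}(t) = [\lambda_1+1][\lambda_2+1][\lambda_1+\lambda_2+2]/[2]$. It follows that
$$\chi_{(\lambda_1,\lambda_2)}(t) = \chi_{(\lambda_1,\lambda_2-2)}(t) + U_{\lambda_1} U_{\lambda_1+2\lambda_2} \qquad (\lambda_2 \geq 1),$$
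with $\chi_{(\lambda_1,-1)} = 0$ and $\chi_{(\lambda_1,0)}(t) = U_{2\lambda_1} + U_{2\lambda_1-4} + \cdots$. In the range (\ref{eqn:range}), both $\lambda_1+2\lambda_2$ and $2\lambda_1$ are at most $n-3$. So $N_{\lambda}$ is the restriction of a sum of products of non-negative matrices $U_i(\Delta)$, and Lemma \ref{Lemma:rotate} applies. The triple cover is connected because $\mathcal{C}^{(n)}$ has a loop.
\epf

\section{$\mathcal{B}$ graphs}\label{Sect:B}

The remaining case is that all the walls are integer lines. Then $n$ is even, and we may take $c = 0$. By Lemma \ref{Lemma:walls}, $\Gamma$ contains the reflections in $u = 0$ and $u = \nu$, and hence the translation by $(n,0)$. Since it also contains $(n,3n)$, we have $m | 3\nu$.

\begin{Prop}
If all the walls are integer lines, then the graph is $\mathcal{A}^{(n)\ast}$, $\mathcal{D}^{(n)\ast}$ or $\mathcal{B}^{(n)}_m$.
\end{Prop}
\pf
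For $0 < j < \nu$ and $z^{2m} = 1$, the function $\psi(u,h) = z^h \sin(2\pi ju/n)$ is an eigenfunction for
\begin{equation}\label{eqn:tjz}
t = (zq^{2j}, \; z^{-2}, \; zq^{-2j}).
\end{equation}
It transforms correctly under $(0,2m)$ and under the reflections in the walls. A flip $g_{\nu/2,b}$ multiplies it by $(-1)^{j+1}z^b$.

Suppose that $m \nmid 3$, and take $z = e^{i\pi/m}$. Then $z^3$ is an $n$-th root of unity other than $\pm 1$, so $z^3 = q^{\pm 2j}$ for some $0 < j < \nu$. For this $j$ the point (\ref{eqn:tjz}) is not admissible, so $\psi$ is not equivariant. Hence there is a flip, and it satisfies $z^b = (-1)^j = z^{3\nu}$. That is,
\begin{equation}\label{eqn:flip}
b \equiv 3\nu \bmod 2m.
\end{equation}
If $m | 3$ and there is a flip, then (\ref{eqn:flip}) holds as well, since $m | b$ and $b \equiv \nu \bmod 2$. If $m | 3$ and there is no flip, then the description in Section \ref{Sect:strip} gives $\mathcal{A}^{(n)\ast}$ or $\mathcal{D}^{(n)\ast}$. So we may assume that there is a flip satisfying (\ref{eqn:flip}).

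If $3\nu/m$ is odd, then the stabiliser of $\Sigma$ is generated by $(u,h) \mapsto (\nu-u,h+m)$, and acts freely. By (\ref{eqn:dev1}) the graph is $\mathcal{B}^{(n)}_m$.

If $3\nu/m$ is even, then $\nu$ is even and $\Gamma$ contains the reflection in the midline $u = \nu/2$. The points with $0 < u < \nu/2$, taken modulo $(0,2m)$, give distinct vertices. There are also $m$ orbits of points $a$ on the midline. For each of these, $\Phi(a)$ is a signed sum of two vertices, neither of which is the image of a free point. The vector $A\Phi(a-\epsilon_1)$ is non-negative, and is the sum of $\Phi(a)$ and two images of free points. So both signs are positive. By orthogonality the $m$ pairs of vertices are disjoint.

Equation (\ref{eqn:dev1}) determines all the edges at the images of free points. For $a$ on the midline it also gives
$$A\Phi(a) = \Phi(a+\epsilon_2) + 2\Phi(a+\epsilon_3), \qquad A^T\Phi(a+\epsilon_2) = \Phi(a) + 2\Phi(a+\epsilon_2-\epsilon_1).$$
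So the edges among the midline vertices match the pair at $a$ bijectively with the pair at $a+\epsilon_2$. The graph is therefore the quotient of $\widetilde{D}_{\nu/2+1}$ by $(y,h) \mapsto (\varphi^e y, h+2m)$, for some $e \in \{0,1\}$. The differences of the pairs span an invariant subspace, on which the eigenvalues of $A$ are the $m$-th roots of $(-1)^e$. The number $-1$ is not an eigenvalue, because it corresponds to $t = (-1,1,-1)$. Hence $e \equiv m+1 \bmod 2$, and the graph is $\mathcal{B}^{(n)}_m$.
\epf

\begin{Prop}\label{Prop:Bexists}
For every even $n \geq 8$ and every $m | 3\nu$, the graph $\mathcal{B}^{(n)}_m$ is a connected nimrep.
\end{Prop}
\pf
Let $\Delta$ be the Dynkin diagram in the definition. The graph $\widetilde{\Delta}$ is connected and its adjacency operator is normal, so the same is true of the quotient. Functions on the quotient are spanned by those functions $\xi(y)z^h$ which are invariant under the defining automorphism, where $\xi$ is an eigenvector of $\Delta$ with eigenvalue $q^{2j}+q^{-2j}$, $0 < j < \nu$. The corresponding exponent is (\ref{eqn:tjz}). There are three possibilities:
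\begin{itemize}
\item[(a)] $3\nu/m$ is odd, and $z^m = (-1)^{j+1}$;
\item[(b)] $3\nu/m$ is even, $\xi$ is $\varphi$-invariant, $j$ is odd, and $z^{2m} = 1$;
\item[(c)] $3\nu/m$ is even, $\xi$ is the difference of the fork nodes, $j = \nu/2$, and $z^{2m} = (-1)^{m+1}$.
\end{itemize}
In each case $t_1/t_3 = q^{4j}$ is an $n$-th root of unity other than $1$. In (a) and (b) we have $z^{3\nu} = (-1)^{j+1}$, so $(t_1/t_2)^{\nu} = (t_3/t_2)^{\nu} = -1$. In (c) we have $t_1/t_3 = -1$ and $(t_1/t_2)^2 = (t_3/t_2)^2 = -z^6$. The $m$-th power of $-z^6$ is $-1$, and its $\nu$-th power is $1$. So $t$ is admissible in all cases. The matrix $N_{(n-3,0)}$ has eigenvalue $z^{-2n}$, so it is the permutation given by a shift of $h$.

Restriction to $U(2)$ gives
$$\chi_{\lambda}(t) = \sum_{a=0}^{\lambda_1} \sum_{b=0}^{\lambda_2} U_{a+b}(q^{2j}+q^{-2j}) \, z^{3(a-b)-2(\lambda_1-\lambda_2)}.$$
In the range (\ref{eqn:range}) we have $\lambda_1, \lambda_2 \leq \nu-2$. At $q^{2j}+q^{-2j}$ the polynomials satisfy $U_{\nu-1} = 0$ and $U_{2\nu-2-i} = -U_i$. A term $(a,b)$ with $a+b \geq \nu$ therefore cancels with the term $(\nu-1-b, \nu-1-a)$, which also occurs in the sum. The terms which remain have the form $U_i(q^{2j}+q^{-2j}) \, z^l$, with $i \leq \nu-2$ and $l \equiv i \bmod 2$. Such a term is the eigenvalue of the operator which applies $U_i(\Delta)$ to $y$ and shifts $h$ by $l$. This operator descends to the quotient, and its matrix is non-negative. So $N_{\lambda} \geq 0$, and Lemma \ref{Lemma:rotate} applies.
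\epf

\section{Modular Invariants}\label{Sect:MI}

Sections \ref{Sect:AD}--\ref{Sect:B} show that for large $n$ the connected nimreps are exactly the graphs listed in Theorem \ref{Thm:main}. To finish its proof we must distinguish these graphs.

The point $t_{(1,1)} = (q^4,1,q^{-4})$ is an exponent of each of the four graphs in (i), and these four have different numbers of vertices. For even $n$, every ratio of two entries of $t_{(1,1)}$ has $\nu$-th power $1$, and none of these ratios is $-1$. By the proofs of Propositions \ref{Prop:Cexists} and \ref{Prop:Bexists}, every exponent of a graph in (ii) or (iii) has a ratio which is $-1$ or has $\nu$-th power $-1$. So $t_{(1,1)}$ is not an exponent of any of those graphs.

The graph $\mathcal{B}^{(n)}_m$ has $m(\nu-1)/2$ vertices if $3\nu/m$ is odd, and $m(\nu+2)/2$ vertices otherwise. The graphs in (iii) have $\nu/2$ and $3\nu/2$ vertices. An equality $m(\nu-1) = m'(\nu+2)$ with $m | 3\nu$ would force $\nu+2$ to divide $9\nu$, and hence to divide $18$. Also neither $\nu-1$ nor $\nu+2$ divides $3\nu$ when $\nu > 4$. So for $n > 32$ the graphs in (ii) and (iii) all have different sizes. This completes the proof of Theorem \ref{Thm:main}.

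\begin{Cor}
For $n \geq n_0$, each $SU(3)$ modular invariant at level $n-3$ has exactly one nimrep whose exponents are given by its diagonal. For a connected nimrep at such a level, the following are equivalent:
\begin{itemize}
\item[(i)] its exponents are given by the diagonal of a modular invariant;
\item[(ii)] it arises from a braided subfactor;
\item[(iii)] $t_{(1,1)}$ is one of its exponents;
\item[(iv)] it is $\mathcal{A}^{(n)}$, $\mathcal{D}^{(n)}$, $\mathcal{A}^{(n)\ast}$ or $\mathcal{D}^{(n)\ast}$.
\end{itemize}
If $n$ is odd, every connected nimrep satisfies these conditions.
\end{Cor}
\pf
For $n > 24$ there are four modular invariants \cite{Ga1}, and their diagonals give the exponents of the four graphs in (iv). A nimrep with such exponents is connected, since $t_0$ has multiplicity one. Theorem \ref{Thm:main} and the discussion above now give the uniqueness statement, the last statement, and the equivalence of (i), (iii) and (iv). The graphs in (iv) carry cell systems \cite{EP1} and arise from braided subfactors \cite{EP2}. Finally, (ii) implies (i) by \cite{BEK}.
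\epf

\begin{thebibliography}{99}

\bibitem{BPPZ} R. E. Behrend, P. A. Pearce, V. B. Petkova and J.-B. Zuber, Boundary conditions in rational conformal field theories, Nuclear Phys. B 579 (2000), 707--773.

\bibitem{BEK} J. B\"ockenhauer, D. E. Evans and Y. Kawahigashi, Chiral structure of modular invariants for subfactors, Comm. Math. Phys. 210 (2000), 733--784.

\bibitem{CGSS} P. J. Cameron, J.-M. Goethals, J. J. Seidel and E. E. Shult, Line graphs, root systems, and elliptic geometry, J. Algebra 43 (1976), 305--327.

\bibitem{Coh} P. J. Cohen, On a conjecture of Littlewood and idempotent measures, Amer. J. Math. 82 (1960), 191--212.

\bibitem{CEM} D. Copeland and C. Edie-Michell, Cell systems for $\overline{\mathrm{Rep}(U_q(\mathfrak{sl}_N))}$ module categories, arXiv:2301.13172.

\bibitem{Co} R. Coquereaux, Theta functions for lattices of $SU(3)$ hyper-roots, arXiv:1708.00560.

\bibitem{dLG} K. de Leeuw and I. Glicksberg, Applications of almost periodic compactifications, Acta Math. 105 (1961), 63--97.

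\bibitem{DFZ} P. Di Francesco and J.-B. Zuber, $SU(N)$ lattice integrable models associated with graphs, Nuclear Phys. B 338 (1990), 602--646.

\bibitem{EMG} C. Edie-Michell and T. Gannon, Type II quantum subgroups for quantum $\mathfrak{sl}_N$. II: Classification, arXiv:2408.02794.

\bibitem{EP1} D. E. Evans and M. Pugh, Ocneanu cells and Boltzmann weights for the $SU(3)$ $\mathcal{ADE}$ graphs, arXiv:0906.4307.

\bibitem{EP2} D. E. Evans and M. Pugh, $SU(3)$-Goodman-de la Harpe-Jones subfactors and the realisation of $SU(3)$ modular invariants, arXiv:0906.4252.

\bibitem{Ga1} T. Gannon, The classification of affine $SU(3)$ modular invariant partition functions, Comm. Math. Phys. 161 (1994), 233--263.

\bibitem{Ga2} T. Gannon, Boundary conformal field theory and fusion ring representations, Nuclear Phys. B 627 (2002), 506--564.

\bibitem{Ga3} T. Gannon, Exotic quantum subgroups and extensions of affine Lie algebra VOAs -- part I, arXiv:2301.07287.

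\bibitem{He} H. Helson, Note on harmonic functions, Proc. Amer. Math. Soc. 4 (1953), 686--691.

\bibitem{Kr} U. Krengel, Ergodic Theorems, de Gruyter, Berlin, 1985.

\bibitem{MMMT} M. Mackaay, V. Mazorchuk, V. Miemietz and D. Tubbenhauer, Trihedral Soergel bimodules, Fund. Math. 248 (2020), 219--300.

\bibitem{MS} J. McKee and C. Smyth, Integer symmetric matrices having all their eigenvalues in the interval $[-2,2]$, J. Algebra 317 (2007), 260--290.

\bibitem{Oc} A. Ocneanu, The classification of subgroups of quantum $SU(N)$, in Quantum Symmetries in Theoretical Physics and Mathematics (Bariloche, 2000), Contemp. Math. 294, Amer. Math. Soc., 2002, 133--159.

\bibitem{Smith} J. H. Smith, Some properties of the spectrum of a graph, in Combinatorial Structures and their Applications, Gordon and Breach, New York, 1970, 403--406.

\end{thebibliography}

\end{document}
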